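\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{\bf Bifurcation Curves of Li\'enard Systems between\\ the Weakly and the Strongly Nonlinear Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
The equation $\ddot x+\epsilon f(x)\dot x+x=0$, with $f$ an even polynomial, is studied for all $\epsilon>0$. L\'opez-Ruiz and L\'opez observed numerically that its bifurcation curves of limit cycles lie between those of the limits $\epsilon\to0$ and $\epsilon\to\infty$. We prove this when $\deg f\le4$. In particular, for $f=5x^4-3\mu x^2+\delta$ there is no limit cycle for any $\epsilon$ if $\delta\ge9\mu^2/40$, and the constant $9/40$ is optimal. The degree is also optimal: in every even degree from six on, there is an $f$ with exactly one limit cycle in both extreme regimes and at least three in between.

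\section{Introduction}

Electronic circuits, chemical reactions and many other systems settle into oscillations whose amplitude is fixed by a balance between gain and loss of energy. In a planar model such an oscillation is a limit cycle, that is, an isolated periodic orbit. Counting the limit cycles of polynomial vector fields is the second part of Hilbert's sixteenth problem. A classical test case, which contains the van der Pol oscillator, is the Li\'enard equation
\begin{equation}\label{lien}
\ddot x+\epsilon f(x)\dot x+x=0,\qquad \epsilon>0 .
\end{equation}
Lins, de Melo and Pugh \cite{lmp} conjectured that it has at most $n$ limit cycles when $f$ has degree $2n$ or $2n+1$. This is false in general \cite{dpr,dmd}. It is true for even $f$ of degree four \cite{rychkov}, and recent preprints prove it for all $f$ of degree four \cite{openai} and for even $f$ of degree six \cite{feng}. These results bound the number $N(\epsilon)$ of limit cycles, but they do not say where it changes.

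For even $f$, L\'opez-Ruiz and L\'opez \cite{source} computed the bifurcation curves of several families in the limits $\epsilon\to0$ and $\epsilon\to\infty$. Their simulations suggested two general rules: the curves for intermediate $\epsilon$ lie between the two limiting curves, and $N(\epsilon)$ never increases with $\epsilon$. Their basic example is Rychkov's family
\begin{equation}\label{rych}
f(x)=5x^4-3\mu x^2+\delta,\qquad \mu>0,\quad\delta>0 .
\end{equation}
It is known that there is a value $\Delta=\Delta(\epsilon,\mu)$ such that (\ref{lien}) has two limit cycles for $\delta<\Delta$, a double one for $\delta=\Delta$, and none for $\delta>\Delta$; see \cite{rychkov,ggg}. The limiting values found in \cite{source} are $9\mu^2/40$ for $\epsilon\to0$ and $\mu^2/5$ for $\epsilon\to\infty$.

Odani \cite{odani} proved that $\Delta>\mu^2/5$ for every $\epsilon$. In the other direction, an energy argument gives $\Delta\le\mu^2/4$, which is Lloyd's nonexistence range \cite{lloyd}. Giacomini and Neukirch \cite{gn} gave algebraic approximations to $\Delta$. Gasull, Giacomini and Grau \cite{ggg} posed the problem of estimating $\Delta$ sharply, and proved with computer assistance that $0.224<\Delta(1,1)<0.2249654$. The closeness of the last number to $9/40=0.225$ shows how little room there is. Our first result is the optimal upper bound that is uniform in $\epsilon$. We write $N(0)$ and $N(\infty)$ for the limits of $N(\epsilon)$.

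\begin{theorem}\label{t1}
If $\delta\ge9\mu^2/40$, equation (\ref{lien}) with damping (\ref{rych}) has no periodic orbit for any $\epsilon>0$. Hence
\[
\frac{\mu^2}{5}<\Delta(\epsilon,\mu)<\frac{9\mu^2}{40}\qquad\text{for all }\epsilon>0,
\]
and neither constant can be improved. For every even polynomial $f$ of degree at most four, $N(\infty)\le N(\epsilon)\le N(0)$ for all $\epsilon>0$.
\end{theorem}

The second result shows that both rules fail in all higher degrees.

\begin{theorem}\label{t2}
For every $n\ge3$ there is an even polynomial $f$ of degree $2n$ such that (\ref{lien}) has exactly one limit cycle for all sufficiently small and all sufficiently large $\epsilon$, but at least three for some $\epsilon$.
\end{theorem}

Section 2 sets up the equations and treats the two extreme regimes. Section 3 applies them to a quartic and a sextic example, which give Theorems \ref{t1} and \ref{t2}. Section 4 contains the conclusions. Every decimal inequality used in the proofs is an elementary evaluation that can be done by hand.

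\section{Limit Cycles in the Symmetric Li\'enard Equation}

Let $f\not\equiv0$ be an even polynomial and $F(x)=\int_0^xf$. Reversing time if necessary, we take the leading coefficient positive.

For $a>0$, the orbit through $(x,\dot x)=(a,0)$ has over $0<x<a$ an upper branch $\dot x=v_+(x)$ and a lower branch $\dot x=-v_-(x)$. They satisfy
\begin{equation}\label{v}
v_\pm'=\mp\epsilon f-\frac{x}{v_\pm},\qquad v_\pm>0,\qquad v_\pm(a)=0 .
\end{equation}
Put $V_\pm=v_\pm(0^+)$. The use of comparison functions for such branches is classical; see for instance \cite{odani}.

\begin{lemma}\label{comp}
(a) Let $\bar v$ be continuous on $[b,a]$, where $b\ge0$, and positive and piecewise $C^1$ on $(b,a)$. If $\bar v'\le\mp\epsilon f-x/\bar v$, then $v_\pm\le\bar v$ on $[b,a]$. If the opposite differential inequality holds and $\bar v(a)=0$, then $v_\pm\ge\bar v$.

(b) $\epsilon\max_{[0,a]}(\pm F)\le V_\pm\le\epsilon\max_{[0,a]}(\pm F)+a$.

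(c) Let $\varphi$ be continuous, piecewise $C^1$ and nonincreasing on $[0,b]$, where $b\le a$, with $\varphi(0)=1$ and $\varphi(b)=0$. Then
\[
V_+\ge\int_0^b\left(\epsilon f\varphi+2\sqrt{-x\varphi\varphi'}\right)dx .
\]
\end{lemma}

\noindent{\it Proof.} In the first case of (a), $D=\bar v-v_\pm$ satisfies $D'\le xD/(v_\pm\bar v)$. If $D$ were negative somewhere, it would decrease from there on, against $D(a)\ge0$. The second case is the same with $-D$.

The lower bound in (b) holds because $v_\pm\pm\epsilon F$ decreases. The upper bound follows from (a) with $\bar v=\sqrt{a^2-x^2}+\epsilon(\max_{[0,a]}(\pm F)\mp F)$.

For (c), integrate
\[
(\varphi v_+)'=-\epsilon f\varphi-x\varphi/v_++\varphi'v_+\le-\epsilon f\varphi-2\sqrt{-x\varphi\varphi'} .
\]
\qed

As in \cite{openai,feng}, we work with the half-sum and the half-difference of the branches. Set
\[
s=\frac{v_++v_-}2,\qquad r=\frac{v_--v_+}2,\qquad q=v_+v_-=s^2-r^2,\qquad E=x^2+s^2 .
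\]
From (\ref{v}),
\begin{equation}\label{sys}
\begin{gathered}
s'=-\frac{xs}q,\qquad r'=\epsilon f+\frac{xr}q,\qquad (rs)'=\epsilon fs,\\
q'=-2\epsilon fr-2x-\frac{4xr^2}q,\qquad E'=-\frac{2xr^2}q .
\end{gathered}
\end{equation}
Thus $s$ decreases and $E\ge a^2$. In particular $V_++V_-\ge2a$.

Every periodic orbit surrounds the origin and is symmetric about it. Therefore $a$ is the amplitude of a periodic orbit if and only if
\begin{equation}\label{I}
I(a):=\int_0^afs\,dx=\frac{V_+^2-V_-^2}{4\epsilon}
\end{equation}
vanishes. By dominated convergence, $I$ is continuous in $a$, $\epsilon$ and the coefficients of $f$. It is analytic where $V_\pm>0$, in particular near its zeros. By Lemma \ref{comp}(a), $I$ does not decrease when a positive constant is added to $f$.

\begin{lemma}\label{bound}
The amplitudes of the periodic orbits lie in a compact subset of $(0,\infty)$ that does not depend on $\epsilon$.
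\end{lemma}

\noindent{\it Proof.} By (\ref{I}), an amplitude exceeds the first positive zero of $f$. Choose $b$ so that $f>0$ on $[b,\infty)$ and $\frac12\int_0^bf^+>\int_0^bf^-$, where $f^\pm$ are the positive and negative parts of $f$.

On a periodic orbit, $V=V_\pm\ge\max(a,\epsilon F(a))$. So if $a$ exceeds a constant independent of $\epsilon$, then $V>2b$ and $\epsilon|F|\le V/4$ on $[0,b]$. The formula $v_\pm=V\mp\epsilon F-\int_0^x\xi\,d\xi/v_\pm$ then shows that $v_\pm$ cannot reach $V/2$ on $[0,b]$. Hence $V/2\le s\le V$ there, and $I(a)>0$, a contradiction. \qed

Since $I$ is analytic near its zeros, it follows that all periodic orbits are limit cycles.

\subsection{The Regime of Weak Nonlinearity}

The usual averaged function, and a correction to it, are
\begin{equation}\label{beta}
\beta(a)=\int_0^af\sqrt{a^2-x^2}\,dx,\qquad
\beta_2(a)=\int_0^a\frac{x\,W_0\,\rho^2}{a^2-x^2}\,dx,
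\end{equation}
where
\[
W_0(x)=\int_0^x\frac{f(\xi)\,d\xi}{\sqrt{a^2-\xi^2}},\qquad
\rho(x)=\frac{-1}{\sqrt{a^2-x^2}}\int_x^af(\xi)\sqrt{a^2-\xi^2}\,d\xi .
\]
Higher-order expansions in this regime were developed in \cite{weak}. We need the following form.

\begin{lemma}\label{weak}
As $\epsilon\to0$, $I(a)=\beta(a)+\epsilon^2(\beta_2(a)+o(1))$, locally uniformly in $a>0$ and in the coefficients of $f$. If the positive zeros of $\beta$ are simple, their number equals $N(\epsilon)$ for all small $\epsilon$.
\end{lemma}

\noindent{\it Proof.} Differentiate $\int_0^xf(\xi)\sqrt{E(x)-\xi^2}\,d\xi$ using (\ref{sys}), and integrate over $[0,a]$. This gives the exact identity
\[
I(a)=\beta(a)+\int_0^aW\,\frac{xr^2}q\,dx,\qquad W(x)=\int_0^x\frac{f(\xi)\,d\xi}{\sqrt{E(x)-\xi^2}} .
\]
Let $M=\max_{[0,a]}|f|$. Then $|W|\le\pi M/2$. Since $rs=-\epsilon\int_x^afs$ and $s$ decreases, $|r|\le\epsilon M(a-x)\le\epsilon Ms$. Hence $r^2/q=O(\epsilon^2)$ and $E=a^2+O(\epsilon^2)$ uniformly. So $r/\epsilon\to\rho$ and $W\to W_0$, and the expansion follows by dominated convergence.

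Near $\epsilon=0$ the function $I$ is analytic in $(a,\epsilon)$. The last assertion follows from the implicit function theorem and Lemma \ref{bound}. \qed

\subsection{The Regime of Strong Nonlinearity}

By Lemmas \ref{comp}(b) and \ref{bound}, the amplitude of any limit cycle satisfies
\begin{equation}\label{strong}
\max_{[0,a]}F-\max_{[0,a]}(-F)=O(1/\epsilon).
\end{equation}
The algorithm of \cite{strongreg,source} predicts the number of cycles from the critical values of $F$. We prove the one case that we need.

\begin{lemma}\label{unique}
Let $x_1$ be the first positive zero of $f$. Suppose that $f<0$ on $(0,x_1)$, and that $|F|<|F(x_1)|$ at every other positive zero of $f$. Then $N(\epsilon)=1$ for all large $\epsilon$.
\end{lemma}

\noindent{\it Proof.} A cycle exists, because $I<0$ for $a\le x_1$ and $I>0$ for large $a$. Choose $b$ with $f>0$ on $[b,\infty)$ and $\max_{[0,b]}F<|F(x_1)|$. By (\ref{strong}), all amplitudes tend to the point $a_\infty>b$ where $F(a_\infty)=|F(x_1)|$.

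Let $C$ denote large constants independent of $\epsilon$. On $[0,b]$ we have $v_+\ge\epsilon(F(a)-F(x))\ge\epsilon/C$. On $[b,a]$, Lemma \ref{comp}(a) gives $(a-x)/(C\epsilon)\le v_-\le C/\epsilon$. Using also (\ref{v}) and $V_-\le C\epsilon$, we obtain
\begin{gather*}
\epsilon\int_0^a\frac f{v_+}\,dx\ge-C,\qquad
\epsilon\int_b^a\frac f{v_-}\,dx\ge\frac{\epsilon^2}C,\\
\epsilon\int_0^b\frac f{v_-}\,dx\ge\log\frac{v_-(b)}{V_-}\ge-2\log\epsilon-C .
\end{gather*}
So for large $\epsilon$ the time integral of $f$ is positive on every cycle, and every cycle is hyperbolic and stable. Two adjacent cycles cannot both be stable. \qed

\section{Bifurcation Curves in Two Examples}

From now on we write $u=x^2$ and $z=1-u$.

\medskip
\noindent{\bf Example 1:} $\underline{f(x)=5x^4-3\mu x^2+\delta}$, with $\mu,\delta>0$.

Replace $x$ by $\sqrt{3\mu/5}\,x$ and absorb the factor $9\mu^2/40$ into $\epsilon$. The damping becomes
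\begin{equation}\label{norm}
f=8x^4-8x^2+1-\eta,\qquad \eta=1-\frac{40\delta}{9\mu^2}.
\end{equation}

\noindent(i) $\underline{\epsilon\to0}$: Here $\beta(a)=\frac\pi4a^2[(a^2-1)^2-\eta]$. By Lemma \ref{weak}, there are two cycles for small $\epsilon$ whenever $0<\delta<9\mu^2/40$. This curve was found in \cite{source}.

\medskip
\noindent(ii) $\underline{\epsilon\to\infty}$: For $\delta=\mu^2/5$, the primitive $x^5-\mu x^3+\delta x$ is a rescaled Chebyshev polynomial. Its local maximum and local minimum on $x>0$ are then opposite. Increasing $\delta$ raises both of them. So if $\delta>\mu^2/5$, relation (\ref{strong}) fails beyond the first zero of $f$, and there is no cycle for large $\epsilon$. This is the second curve of \cite{source}.

\medskip
\noindent(iii) $\underline{0<\epsilon<\infty}$: We prove that there is no periodic orbit when $\eta\le0$.

It is enough to treat $\eta=0$. Indeed, if some $\eta<0$ gives $I(a)=0$, then $\eta=0$ gives $I(a)\le0$. Since $I>0$ for small amplitudes, $I$ then has a zero for $\eta=0$ as well. So let
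\[
f=8u^2-8u+1=1-8uz,\qquad F=x\left(1-\tfrac83u+\tfrac85u^2\right).
\]
The positive zeros $x_1<x_2$ of $f$ have squares $u_{1,2}=(2\mp\sqrt2)/4$. We have $F>0$ on $(0,3/4]$, and $F\ge-m$ on $[0,\infty)$, where
\[
m=-F(x_2)=\tfrac4{15}\sin\tfrac\pi8<0.1021 .
\]

Suppose that there is a periodic orbit of amplitude $a$. Then $r(0)=r(a)=0$. Let $x_p\le a$ be the first positive zero of $r$. Since $(rs)'=\epsilon fs$ and $f$ has the signs $+,-,+$, we have $x_p\le x_2$, with $r>0$ on $(0,x_p)$ and $r<0$ on $(x_p,a)$. By (\ref{sys}), $r-\epsilon F$ increases on $[0,x_p]$. Hence $F(x_p)<0$, so that $x_p>3/4$, and
\begin{equation}\label{rb}
\epsilon F\le r\le\epsilon(F+m)\qquad\text{on }[0,x_p].
\end{equation}
Step 1 excludes $\epsilon\ge2.8$. Steps 2 and 3 exclude $\epsilon\le2.8$.

\medskip
\noindent\underline{STEP 1: $\epsilon\ge2.8$.} We show that $V_+>V_-$.

In Lemma \ref{comp}(c), take $\varphi$ piecewise affine in $u$, with values $1$, $0.93$, $0.2$, $0$ at $x=0$, $0.3$, $0.6$, $0.75$. A piece $[x_l,x_r]$ on which $d\varphi/du=-k$ contributes
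\[
\tfrac23\sqrt{2/k}\,\bigl(\varphi(x_l)^{3/2}-\varphi(x_r)^{3/2}\bigr)
+\epsilon k\Bigl[\tfrac23x^3-\tfrac{16}{15}x^5+\tfrac{16}{35}x^7\Bigr]_{x_l}^{x_r},
\]
after one integration by parts over $[0,0.75]$. Rounding down,
\begin{equation}\label{vplus}
\begin{split}
V_+&\ge(0.1102+0.4629+0.0848)+\epsilon\,(0.0120+0.1577+0.0151)\\
&>1.175+0.184\,(\epsilon-2.8).
\end{split}
\end{equation}

Next let $Y$ be piecewise affine in $u$, with the values in the table. Put $\bar v=Y+2.8F$ on $[0,1.05]$ and $\bar v=\bar v(1.05)$ for $x\ge1.05$. The entries for $\bar v$ are rounded down.

\begin{center}\small
\begin{tabular}{||c||c|c|c|c|c|c|c|c||}\hline
$x$&0&0.2&0.5&0.6&0.7&0.75&0.8&0.84\\\hline
$Y$&1.168&1.150&1.086&1.048&0.991&0.953&0.903&0.852\\
$\bar v$&1.168&1.651&1.692&1.463&1.142&0.966&0.788&0.652\\\hline\hline
$x$&0.87&0.9&0.93&0.96&0.99&1.02&1.05&\\\hline
$Y$&0.805&0.748&0.677&0.589&0.479&0.341&0.183&\\
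$\bar v$&0.557&0.470&0.391&0.323&0.266&0.219&0.197&\\\hline
\end{tabular}
\end{center}

We claim that $\bar v'\le2.8f-x/\bar v$. For $x\ge1.05$ this holds because $2.8f/x\ge5.077>1/0.197$. On a piece $[x_l,x_r]$ of the table, $Y'=-\ell x$ with
\[
\ell=\frac{2\,(Y(x_l)-Y(x_r))}{x_r^2-x_l^2},
\]
and the claim reads $\ell\bar v\ge1$. The table gives this at both ends of every piece. Moreover, the minimum of $\bar v$ on each piece is attained at an end:
\begin{itemize}
\item On the pieces in $[0,0.7]$, $\bar v$ is concave, because $f'\le0$.
\item On $[0.7,0.9]$, $\bar v$ decreases, because $f<0$.
\item On the last five pieces, $\bar v$ decreases as well. There $2.8f/x$ is at most $0.2$, $1.24$, $2.39$, $3.67$, $5.078$, while $\ell$ is at least $2.5$, $3.1$, $3.7$, $4.5$, $5.088$.
\end{itemize}
This proves the claim. Since $F+m\ge0$, the function $\bar v+(\epsilon-2.8)(F+m)$ satisfies the same differential inequality with $\epsilon$ in place of $2.8$. Lemma \ref{comp}(a) gives
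\[
V_-\le1.168+0.1021\,(\epsilon-2.8).
\]
Together with (\ref{vplus}), this contradicts $V_+=V_-$.

\medskip
\noindent\underline{STEP 2: $\epsilon\le2.8$, the arc where $r>0$.} We show that $x_p<a$ and
\begin{equation}\label{key}
\tfrac13x^3q-xz^2>c\,\epsilon^2\quad\text{at }x=x_p,\qquad c=0.0016 .
\end{equation}

Let $\Gamma=\frac13x^3s^3-xz^2s$. From (\ref{sys}), $s^2=q+r^2$ and $f=u^2+z^2-6uz$, we get
\[
\Gamma'=-fs+x^2s\,G,\qquad G=\frac{(q-z)^2}q+r^2\Bigl(1-\frac uq\Bigr).
\]
Since $\int_0^{x_p}fs\,dx=0$, it follows that
\begin{equation}\label{gam}
\Gamma(x_p)=\int_0^{x_p}x^2s\,G\,dx .
\end{equation}

We first eliminate $q$ from $G$. The inequality $x\le0.3+u/1.2$ gives $mx\le0.031+0.086u$. Hence, for $u\le u_2<13/15$,
\begin{align*}
0.26z-x(F+m)&\ge0.229-1.346u+\tfrac83u^2-\tfrac85u^3\\
&\ge\tfrac85\left(u-\tfrac25\right)^2\left(\tfrac{13}{15}-u\right)\ge0 .
\end{align*}
By (\ref{rb}), $\theta=ur^2/z^2$ satisfies $\theta\le(2.8\cdot0.26)^2<5/9$ on $[0,x_p]$. With $\xi=q/z$,
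\[
\frac q{z^2}\left[G-r^2\,\frac{5-11u}{5z}\right]=(\xi-1)^2+\theta\left(\tfrac65\xi-1\right).
\]
The right side is affine in $\theta$. It is nonnegative at $\theta=0$, and it equals $(\xi-2/3)^2$ at $\theta=5/9$. Therefore $G\ge r^2(5-11u)/(5z)$ on $(0,x_p)$.

This lower bound changes sign at $x_0=\sqrt{5/11}<x_p$. Since $s$ decreases, (\ref{rb}) and (\ref{gam}) give $\Gamma(x_p)\ge\epsilon^2s(x_0)(K_1-K_2)$, where
\[
K_1=\int_0^{x_0}x^2F^2\,\frac{5-11u}{5z}\,dx,\qquad
K_2=\int_{x_0}^{x_2}x^2(F+m)^2\,\frac{11u-5}{5z}\,dx .
\]

For $K_1$ we use $x_0>2/3$ and $1/z\ge1+u$. The polynomial integrals $\int_0^{2/3}x^2F^2u^j\,dx$, for $j=0,1,2$, equal $0.003590$, $0.000800$, $0.000214$ to six decimals. Thus
\[
K_1\ge\int_0^{2/3}x^2F^2\left(1-\tfrac65u-\tfrac{11}5u^2\right)dx>0.00215 .
\]

For $K_2$ put $w=u_2-u$, so that $0\le w\le u_2-5/11<0.4$. We have
\[
F+m=4\int_u^{u_2}(u_2-\nu)\,\frac{\nu-u_1}{\sqrt\nu}\,d\nu .
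\]
The last factor is concave in $\nu$. Its tangent at $u_2$ bounds it by $0.7654-0.634(u_2-\nu)$. Hence
\[
F+m\le1.531\,w^2(1-0.55w).
\]
Also $xw\le0.51z$. This follows from $x\le(u+\frac12)/\sqrt2$ and from the quadratic inequality $(u+\frac12)(u_2-u)\le0.72(1-u)$, whose discriminant is negative. Consequently
\[
K_2\le\tfrac{11}{10}\cdot0.51\cdot1.531^2\int_0^{0.4}w^3(0.4-w)(1-0.55w)^2\,dw<0.0005 .
\]

We conclude that $\Gamma(x_p)>c\,\epsilon^2s(x_0)>0$. As $\Gamma(a)=0$, this forces $x_p<a$. Finally, $s(x_0)\ge s(x_p)$, and $q=s^2$ at $x_p$. Dividing by $s(x_p)$ gives (\ref{key}).

\medskip
\noindent\underline{STEP 3: $\epsilon\le2.8$, the arc where $r<0$.} Define
\[
\Psi=r+\epsilon\left(\tfrac13x^3q-xz^2-c\,\epsilon^2\right).
\]
By (\ref{key}), $\Psi(x_p)>0$. Since $r=q=0$ at $x=a$, we have $\Psi(a)<0$. So $\Psi$ has a zero in $(x_p,a)$ at which $\Psi'\le0$. We show, on the contrary, that $\Psi'>0$ at every such zero.

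At a zero of $\Psi$ we have $r=-\epsilon x^3y/3$, where
\[
y=q-\frac{3z^2}u-\frac{3c\,\epsilon^2}{x^3},
\]
and $y>0$ because $r<0$. Substituting this in (\ref{sys}), we find
\[
Q:=\frac{q\,\Psi'}{\epsilon u}=(q-z)^2+\frac{c\,\epsilon^2}x-\frac29\,\epsilon^2u^2y\left(\tfrac23u^2y-fq\right).
\]
Introduce
\[
\sigma=\frac{8\epsilon^2}{63}\in(0,1),\qquad
\kappa=\frac{0.0378}{x^3},\qquad
d=\frac{3z^2}u-z,\qquad
\alpha=\tfrac74u^2\left(\tfrac23u^2-f\right).
\]
Then $q-z=y+d+\sigma\kappa$, and
\begin{equation}\label{Q}
Q=(q-z)^2+\sigma\left[\frac{0.0126}x-\frac74u^2y\left(\tfrac23u^2y-fq\right)\right].
\end{equation}
We have $d=3/u+4u-7\ge4\sqrt3-7>-0.072$, and $d\ge0$ for $u\le3/4$.

For $u\ge9/16$, the function $\alpha$ has a single critical point, the larger root $u=0.724\ldots$ of $44u^2-36u+3$. It is a maximum, with value below $7/8$. Moreover, $\alpha<0.62$ for $u\ge u_2$, and $\alpha<0$ for $u\ge1$.

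\smallskip
(a) {\it The case $u\ge u_2$.} Here $f\ge0$ and $q\ge y$. So the bracket in (\ref{Q}) is at least $0.0126/x-\alpha y^2$, which settles $u\ge1$. For $u\le1$ we use $0<y\le q-z+0.072$ and obtain
\[
\frac Q\sigma\ge(q-z)^2-0.62\,(q-z+0.072)^2+0.0126\ge0.0126-\frac{0.62}{0.38}\,0.072^2>0 .
\]

(b) {\it The case $9/16<u<u_2$.} Here $f<0$. We use
\[
q\le y+\frac{3z^2}u+\kappa,\qquad (q-z)^2\ge\sigma\left[(y+d)^2+2\kappa(y+d)\right].
\]
Then (\ref{Q}) gives
\begin{equation}\label{quad}
Q/\sigma\ge\tfrac18y^2-2Ly+C,
\end{equation}
where
\[
L=\tfrac78u^2|f|\left(\frac{3z^2}u+\kappa\right)-d-\kappa,\qquad
C=d^2+2d\kappa+\frac{0.0126}x .
\]
Now $0.0126/x>0.0136$. The term $d^2+2d\kappa$ is nonnegative for $u\le3/4$, and it is at least $-\kappa^2>-0.0034$ for $u>3/4$. Hence $C>0.0102$.

Since $\frac78u^2|f|<1$, the expression for $L$ decreases with $\kappa$, and we may replace $\kappa$ by its lower bound $0.0475$. Put $w=z-\frac15$, so that $-0.054<w<0.24$. Using $1/u\ge\frac54+\frac{25}{16}w$ in $d$, we obtain
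\begin{align*}
-L&\ge d+0.0475-\tfrac78(8uz-1)\left(3uz^2+0.0475u^2\right)\\
&\ge-0.033468-0.03056\,w+2.995\,w^2+5.531\,w^3+w^4(21.3325-21w)\\
&\ge-0.0335-0.031|w|+2.69\,w^2>-0.034 .
\end{align*}
As $y>0$, the right side of (\ref{quad}) is at least $0.0102-8\cdot0.034^2>0$.

Thus $Q>0$ in both cases. This contradiction shows that there is no periodic orbit for $\eta\le0$.

\medskip
\noindent{\it End of the proof of Theorem \ref{t1}.} We have shown that $\Delta<9\mu^2/40$, and $\Delta>\mu^2/5$ is Odani's theorem \cite{odani}. By (i) and (ii), these two values are the limits of $\Delta$ as $\epsilon\to0$ and $\epsilon\to\infty$. For the family (\ref{rych}) there are therefore three cases:
\begin{itemize}
\item If $\delta\le\mu^2/5$, then $N\equiv2$.
\item If $\mu^2/5<\delta<9\mu^2/40$, then $N(0)=2$, $N(\infty)=0$ and $N(\epsilon)\le2$.
\item If $\delta\ge9\mu^2/40$, then $N\equiv0$.
\end{itemize}
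Up to a constant factor, any other even polynomial of degree at most four is either nonnegative or changes sign exactly once on $x>0$. In the first case $N\equiv0$. In the second, $N\equiv1$ by Li\'enard's theorem \cite{perko}. \qed

For Lloyd's damping $f=(x^2-1)(x^2-k)$, Theorem \ref{t1} says that there is no limit cycle for any $\epsilon$ when $3-\sqrt8\le k\le3+\sqrt8$. This extends the range $1/5<k<5$ of \cite{lloyd} to the largest possible interval.

\bigskip
\noindent{\bf Example 2:} $\underline{f_h(x)=\frac{64}5x^6-24x^4+12x^2-1+\frac{h^2}{100}(1-4x^2)+\gamma h^3}$,\\
where $\gamma=21/16000$ and $h>0$ is small.

\medskip
\noindent(i) $\underline{\epsilon\to0}$: Writing $a^2=1+h\xi$, formula (\ref{beta}) gives
\begin{equation}\label{b6}
\beta(a)=\frac\pi4\,a^2h^3\left(\xi^3-\frac\xi{100}+\gamma\right).
\end{equation}
Since $4\cdot10^{-6}<27\gamma^2$, this cubic has exactly one real root, and it is simple. By Lemma \ref{weak}, for each fixed small $h$ there is exactly one limit cycle for all sufficiently small $\epsilon$.

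\medskip
\noindent(ii) $\underline{\epsilon\to\infty}$: The polynomial $f_0$ is negative at the origin and has three simple positive zeros, at $u\approx0.10$, $0.71$ and $1.06$. The corresponding values of $F$ are $-0.204$, $0.063$ and $0.025$, to three decimals. So Lemma \ref{unique} applies to $f_h$ for small $h$, and there is exactly one limit cycle for all large $\epsilon$.

\medskip
\noindent(iii) $\underline{0<\epsilon<\infty}$: For $f=f_0$ and $a=1$, differentiation verifies that
\[
W_0=\frac{x\sqrt z}{15}\left(-32u^2+50u-15\right),\qquad
\rho=\frac{xz}{15}\left(-24u^2+40u-15\right).
\]
With $w=1-2u$, formula (\ref{beta}) becomes
\[
\beta_2(1)=\frac1{32\cdot15^3}\int_{-1}^1(1-w^2)^{3/2}\,(6w^2+8w+1)^2\,(2-9w-8w^2)\,dw .
\]
The even part of the polynomial factor is $2-1400w^4-288w^6$. The weight $(1-w^2)^{3/2}$ has mass $3\pi/8$, and its normalized fourth and sixth moments are $1/16$ and $1/32$. Hence
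\[
\beta_2(1)=\frac{3\pi}{256\cdot15^3}\left(2-\frac{175}2-9\right)=-\frac{21\pi}{64000}=-\frac\pi4\,\gamma .
\]

Now take $\epsilon=h^{3/2}$, so that this correction cancels the constant term in (\ref{b6}). By Lemma \ref{weak},
\[
\frac4{\pi h^3}\,I\bigl(\sqrt{1+h\xi}\,\bigr)\longrightarrow\xi^3-\frac\xi{100}\qquad(h\to0)
\]
for each $\xi$. The limit changes sign three times. So for every small $h$ there are at least three limit cycles at $\epsilon=h^{3/2}$. (By the upper bound in \cite{feng}, there are exactly three.)

\medskip
\noindent{\it End of the proof of Theorem \ref{t2}.} For $n=3$, take $f=f_h$ with $h$ small and fixed. For $n>3$, take $f=f_h+\lambda x^{2n}$ with $\lambda>0$ small enough. The added term is positive, so it creates no large zeros of $f$ or of $\beta$. The simple zeros of these two functions persist, and hence (i) and (ii) remain valid. The three sign changes of $I$ at $\epsilon=h^{3/2}$ persist by continuity. \qed

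\section{Conclusions}

The two extreme regimes of the symmetric Li\'enard equation can be computed explicitly, so it is useful to know when they control the intermediate one. For even polynomial damping, the inequalities $N(\infty)\le N(\epsilon)\le N(0)$ hold throughout degree four and fail in every higher even degree.

In degree four, the saddle-node curve lies strictly between the two curves computed in \cite{source}, for every $\epsilon$. These two curves are the parameter values at which $f$ and $F$, respectively, are rescaled Chebyshev polynomials.

From degree six on, increasing $\epsilon$ can create limit cycles that are absent from both limits. Thus the number of cycles at weak nonlinearity is not an upper bound for a given $f$, and the route to the Lins--de Melo--Pugh bound suggested in \cite{source} is not available.

One question raised in \cite{source} is not settled here. We have not proved that $\Delta(\epsilon,\mu)$ is monotone in $\epsilon$. By Theorem \ref{t2}, degree four is the only nontrivial case in which the rule that $N(\epsilon)$ never increases can still hold.

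\end{document}
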